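\documentclass[12pt,a4paper]{amsart}
\usepackage[cm,headings]{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\m}{\mathfrak m}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\R}{\mathfrak R}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}

\begin{document}

\title[Solvable maximal subalgebras in characteristic three]
{Simple and semisimple Lie algebras of characteristic three with a solvable maximal subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

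\begin{abstract}
Weisfeiler proved that in characteristic $p>5$ a simple Lie algebra with a solvable maximal subalgebra is $sl(2)$ or a Zassenhaus algebra. We solve the same problem in characteristic $3$, where simple Lie algebras are not classified. The answer consists of the Zassenhaus algebras, the Frank algebras, and a family of ten-dimensional algebras. We also determine the simple factor of the socle of a semisimple algebra with a solvable maximal subalgebra, for both long and short filtrations.
\end{abstract}

\maketitle

\section*{Introduction}

Our aim is to find all finite-dimensional simple Lie algebras over an algebraically closed field of characteristic $3$ in which some maximal subalgebra is solvable, and to describe the socles of the semisimple algebras with this property.

Let $M$ be a solvable maximal subalgebra of a simple Lie algebra $L$ of characteristic $p$. Kuznetsov \cite{K1} showed that if $p>3$ and $L/M$ is an irreducible $M$-module, then $L$ is $sl(2)$ or a Zassenhaus algebra $W_1(n)$. Weisfeiler \cite{W} removed the irreducibility assumption for $p>5$. He separated two cases, according to whether the filtration defined by $M$ is \emph{long} or \emph{short}, and proved that the second is impossible in a simple algebra. Zusmanovich \cite{Z} then described, again for $p>5$, all semisimple algebras with a long filtration, by computing the filtered deformations of the graded algebras found by Weisfeiler.

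Results of this kind matter because the theory of simple modular Lie algebras recognizes an algebra from a maximal subalgebra, and solvable subalgebras are the first case to settle. For $p>3$ the classification of simple algebras is complete \cite{PS}. For $p=3$ there is only a conjectural list (see \cite{GL}), and the recognition theorems known to us need further hypotheses, such as toral rank one \cite{Sk} or a grading of a special kind. The closest to our subject is Kuznetsov's classification \cite{K2} of simple graded algebras of depth one whose zero component has a noncentral radical. It covers our problem when $L$ is itself graded, of depth one, with nonnegative part $M$.

We assume nothing beyond the solvability of $M$. It turns out (Theorem \ref{main}) that $L$ is a Zassenhaus algebra, a Frank algebra $Fr(n)$, or one of the ten-dimensional algebras $\R(a,b)$ defined below, and that $M$ has codimension $1$, $3$ or $6$. In contrast with Weisfeiler's theorem, short filtrations do occur in simple algebras. In the socles of semisimple algebras one more family appears, of Hamiltonian type (Theorem \ref{semi}). As a consequence, every nonsolvable Lie algebra of characteristic $3$ has $sl(2)$ as a subquotient. Characteristic $2$ is not considered here.

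The method is to realize an irreducible solvable linear Lie algebra by first order differential operators on a reduced polynomial ring. The Jacobi identity then bounds the orders of the brackets, viewed as bidifferential operators, and solvability leaves very few possibilities for their symbols.

The paper is arranged as follows. \S 1 collects the known facts we need and defines the algebras in the answer. In \S 2 we compute the first prolongation of a solvable irreducible linear Lie algebra, in a form which does not presuppose symmetry. This is used in \S 3 to treat graded algebras of arbitrary depth. In \S 4 we show that filtered deformations of the Frank algebras give nothing new. Long and short filtrations are the subjects of \S 5 and \S 6, and \S 7 contains the classification.

\section{Preliminaries}

The ground field $K$ is algebraically closed of characteristic $3$. Algebras and modules are finite-dimensional, apart from a few graded algebras and their completions. Commutative algebras are associative and unital. A linear Lie algebra is called restricted if it is closed under cubes. The restricted closure of a solvable algebra is solvable.

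Let $O_m=K[x_1,\dots,x_m]/(x_1^3,\dots,x_m^3)$, with maximal ideal $\m$. The \emph{value at $0$} of an element of an $O_m$-module is its class modulo $\m$. The divided powers algebra $O_1(n)$, $1\le n\le\infty$, has the basis $t^{(k)}$, $0\le k<3^n$, and the derivation $d:t^{(k)}\mapsto t^{(k-1)}$. The completion of $O_1(\infty)$ is denoted by $\widehat O$. The Zassenhaus algebra is $W_1(n)=O_1(n)d$, and $W_1(1)\simeq sl(2)$. When a derivation is fixed, we denote it by a prime and put $\{f,g\}=fg'-f'g$.

A commutative algebra on which a Lie algebra $H$ acts by derivations is \emph{$H$-simple} if it has no nontrivial invariant ideals. We rely on three known results.

\begin{theorem}\label{known}\hfill
\begin{enumerate}
\item \textup{(Block \cite{B})} An $H$-simple commutative algebra is isomorphic to some $O_m$. A nonabelian minimal ideal of a Lie algebra is isomorphic to $S\otimes O_m$ with $S$ simple; its centroid is $O_m$.
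\item \textup{(\cite{SF}, Chapter 5, \S 8)} An irreducible restricted module over a solvable restricted Lie algebra is induced from a one-dimensional module over a restricted subalgebra.
\item \textup{(\cite{D}, \cite{V})} A simple Lie algebra with a subalgebra of codimension one is isomorphic to some $W_1(n)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{free}\hfill
\begin{enumerate}
\item If $B$ is $H$-simple, then every $B$-module with a compatible action of $H$ is free. Hence its invariant $B$-submodules are direct summands, and an invariant subspace whose elements vanish at $0$ is zero.
\item If $H\subseteq gl(V)$ is irreducible and normalizes a commutative subalgebra $B\subseteq End(V)$, then $B$ is $H$-simple.
\item If $H$ in (ii) is restricted, then $H\to Der(B)/\m Der(B)$ is surjective, and its kernel $H_0$ acts irreducibly on $V/\m V$.
\end{enumerate}
\end{lemma}

\begin{proof}
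(i) Write the module as $B^r/R$ with $R\subseteq\m B^r$. Each element of $H$ lifts to $B^r$ as a derivation plus a matrix, and the lift preserves $R$. So the coordinates of the elements of $R$ generate a proper invariant ideal, and $R=0$.

(ii) A nonzero invariant ideal $\fa$ satisfies $\fa V=V$, so $\fa=B$ by Nakayama's lemma.

(iii) Let $B\simeq O_m$, let $c\le m$ be the codimension of $H_0$, and let $U$ be an irreducible $H_0$-quotient of $V/\m V$. Then $V$, of dimension $3^m\dim V/\m V$, embeds into the module coinduced from $U$, of dimension $3^c\dim U$. Hence $c=m$ and $U=V/\m V$.
\end{proof}

\begin{lemma}\label{polar}
Let $H\subseteq gl(V)$ be solvable and irreducible.
\begin{enumerate}
\item $V$ is free of rank one over a subalgebra $O\simeq O_m$ of $End(V)$ normalized by $H$. Thus a choice of generator gives $V=O$ and $H\subseteq O+Der(O)$.
\item If $\dim V>1$, then $H$ has an abelian ideal not consisting of scalars.
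\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $H$ restricted. By Theorem \ref{known}(ii) applied to $V^*$, the module $V$ is coinduced from a one-dimensional one. Take for $O$ the algebra coinduced from the trivial module of the same subalgebra.

(ii) Let $Z=H\cap K$ and let $N/Z$ be a minimal ideal of $H/Z$. The commutator is an invariant alternating form on the irreducible module $N/Z$, whose dimension is odd by (i). So $N$ is abelian.
\end{proof}

We will often use the following standard facts. The composition factors of an irreducible $H$-module over an ideal $N$ of $H$ are all isomorphic. If $N$ is nilpotent, each of its elements has a single eigenvalue on this module. If $N$ acts by nilpotent operators, it acts trivially.

A \emph{local part} $G_{-1}\oplus G_0\oplus G_1$ determines a \emph{minimal} graded Lie algebra: the one which it generates and in which it meets every nonzero graded ideal. The minimal algebra is a subquotient of any graded algebra containing this local part \cite{Kac}.

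Let $M$ be a solvable maximal subalgebra of a semisimple algebra $L$. A nonzero submodule $L_{(-1)}/M$ of $L/M$ defines the Weisfeiler filtration, with $L_{(0)}=M$ and
$$
L_{(i+1)}=\{y\in L_{(i)}\mid [y,L_{(-1)}]\subseteq L_{(i)}\}\ \ (i\ge0),\qquad
L_{(i-1)}=L_{(i)}+[L_{(i)},L_{(-1)}]\ \ (i<0).
$$
It is exhaustive and separating. If the submodule is completely reducible, then $L_{(1)}$ is the largest ideal $\fu$ of $M$ acting nilpotently on $L$. The filtration is \emph{long} if $\fu\ne0$, and \emph{short} otherwise.

We now define the algebras in the answer. Consider the following solvable algebras of traceless operators on $O_1=K[x]/(x^3)$, where $\partial=d/dx$:
$$
\fo=\langle 1,x,\partial,x\partial\rangle\ \subset\ \fh=\langle 1,x,x^2,\partial,x\partial\rangle .
$$
The pairing $(\alpha u)''$ identifies the dual of the module $V=O_1$ with another copy $V^*$ of $O_1$, on which $f\partial+g$ acts by $\alpha\mapsto(f\alpha)'-g\alpha$. Put
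$$
\Theta_\alpha(u,v)=\alpha u'v'+\alpha'(uv)'+\alpha''uv,\qquad\text{so that}\qquad
\Theta_\alpha(u,\cdot)=(\alpha u)'\partial+(\alpha'u)'\in\fo .
$$
Note that
\begin{equation}\label{unit}
\Theta_{1-x^2}(1+x^2,\cdot)=1 .
\end{equation}

\begin{definition}
(a) For $a,b\in K$, let $\R(a,b)=V\oplus\fo\oplus V^*$, where $\fo$ acts as above and
$$
[u,v]=a\{u,v\}\in V^*,\qquad [\alpha,\beta]=b\{\alpha,\beta\}\in V,\qquad
[u,\alpha]=\Theta_\alpha(u,\cdot)+ab(\alpha u)''\in\fo
$$
for $u,v\in V$ and $\alpha,\beta\in V^*$.

(b) Let $A\ne K$ be a commutative algebra which is simple with respect to a derivation $\partial$, let $c\in K$, and put $T=\partial^2+c$. Let $Ham(A,\partial,c)=V\oplus T(A)\oplus W$, where $V$ and $W$ are copies of $A$, the subalgebra $T(A)$ is abelian, its element $f$ acts as $f$ on $V$ and as $-f$ on $W$, and
$$
[u,v]=\{u,v\}\in W,\qquad [y,z]=\{y,z\}\in V,\qquad [u,y]=T(uy)
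$$
for $u,v\in V$ and $y,z\in W$.

(c) Fix a symplectic form on $K^2$ and identify $S^2K^2$ with $sl(2)$ by $(uv)w=\langle u,w\rangle v+\langle v,w\rangle u$. For a commutative algebra $A$ with a derivation $d$, let
$$
Fr(A,d)=Ad\ \oplus\ K^2\otimes A\ \oplus\ sl(2)\otimes A .
$$
Here $Ad+sl(2)\otimes A$ is the usual semidirect product, $sl(2)\otimes A$ acts naturally on $K^2\otimes A$, and
$$
[fd,u\otimes g]=u\otimes(fg)',\qquad
[u\otimes f,v\otimes g]=\langle u,v\rangle fg\,d+uv\otimes\{f,g\}.
$$
The \emph{Frank algebra} $Fr(n)=Fr(O_1(n),d)$ is a simple Lie algebra of dimension $2\cdot3^{n+1}$ (see \cite{F}, \cite{K2}, \cite{Br}).
\end{definition}

\begin{proposition}\label{examples}
$\R(a,b)$ and $Ham(A,\partial,c)$ are simple Lie algebras. The first has a solvable maximal subalgebra. The second is the socle of a semisimple algebra with a solvable maximal subalgebra.
\end{proposition}

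\begin{proof}
In both cases the brackets are equivariant with respect to the middle summand. For two elements of one outer summand and one element of the other, the Jacobi identity reduces to
$$
(\alpha u)''v-(\alpha v)''u=\{\{u,v\},\alpha\},
$$
which holds for any derivation in characteristic $3$. Here we use that $\Theta_\alpha$ is symmetric and that $\Theta_\alpha(u,\cdot)$ takes $\beta\in V^*$ to $\Theta_u(\alpha,\beta)$. For three elements of the same outer summand, it follows from the vanishing of the cyclic sums of $u\{v,w\}$ and of $u'\{v,w\}$.

The summands of $\R(a,b)$ are the eigenspaces of $ad\,1$, the outer ones are faithful irreducible $\fo$-modules, and $[V,V^*]=\fo$. So $\R(a,b)$ is simple. A solvable maximal subalgebra is $\fo$ if $ab\ne0$, $\fo+V^*$ if $b=0$, and $\fo+V$ if $a=0$.

In the same way $A+K\partial$ is a maximal subalgebra of $V\oplus(A+K\partial)\oplus W$, and $Ham(A,\partial,c)$ is the only minimal ideal of this algebra. Since $T(A)$ contains an invertible element, any $\zeta$ in the centroid of this ideal preserves $V$. From $\{\zeta u,u\}=0$ we get $\zeta u\in Ku$ for all invertible $u$. So $\zeta$ is a scalar, and the ideal is simple by Theorem \ref{known}(i).
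\end{proof}

\begin{remark}
These are realizations of known algebras, although we will not need this. Giving $x^k\in V,V^*$ the degree $k-1$ defines a grading of $\R(a,b)$ with components of dimensions $3,4,3$, the middle one being $gl(2)$ for $ab\neq0$. This places $\R(a,b)$ in the family of Kostrikin and Rudakov (\cite{Ko}, see also \cite{BLW}); $\R(0,0)$ is the Brown algebra. The algebras $Ham(A,\partial,c)$ are of Hamiltonian type in two variables.
\end{remark}

\section{Prolongations of solvable linear Lie algebras}

\begin{lemma}\label{fields}
Let $D$ be a solvable subalgebra of $\W=Der(O)$, where $O$ is $D$-simple. Suppose there is a nonzero differential operator $s:O\to\W$ of order $\le1$ with values in $D$. Then $O=C[x]/(x^3)$ for a $D$-invariant subalgebra $C$, in such a way that, with $\partial=\partial/\partial x$,
\begin{enumerate}
\item $D\cap O\partial=C\partial+Cx\partial$, and $C\partial$ is an ideal of $D$;
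\item every such operator has the form $s(f)=(\alpha f)'\partial$ with $\alpha\in O$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators in question form a $D$-module. Write them as
$$
s(f)=\sum_{i,j} a_{ij}\partial_i(f)\partial_j+fb,\qquad a_{ij}\in O,\ b\in\W .
$$
The lowest homogeneous terms of the elements of $D$ span a solvable algebra $gr\,D$. It contains $\sum a_{ij}(0)\partial_i(f)\partial_j$ for all $f$.

We claim that the matrix $a(0)$ is symmetric of rank $\le1$. Otherwise, after a linear change of variables, its upper left $2\times2$ block $\bar a$ is either invertible, or nonsymmetric of rank one. Take $f\in K[x_1,x_2]$ and restrict the resulting fields to $K[x_1,x_2]$. In the first case quadratic $f$ give all matrices $X\bar a$ with $X$ symmetric. These have no common eigenvector, contrary to Lemma \ref{polar}(i). In the second case we may assume that the fields are $\partial_1(f)\partial_2$. They include $\partial_2,x_2\partial_2,x_2^2\partial_2$, which span $sl(2)$. This proves the claim.

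A linear space of symmetric matrices of rank $\le1$ has dimension $\le1$. By Lemma \ref{free}(i), the invariant submodule of $\W$ generated by the rows and columns of all matrices $a$ is therefore $O\xi$, where $\xi=0$ or $\xi(0)\ne0$. So $s(f)=\alpha\xi(f)\xi+fb$. If some $b$ is not in $O\xi$, then by the same lemma some $b$ has $b(0)\notin K\xi(0)$. Choose $f\in\m$ with $b(f)(0)=1$ and $\xi(f)(0)=0$, and correct it by a quadratic form so that $\xi(f)\in\m^2$. The lowest terms of $s(1),s(f),s(f^2)$ then span $sl(2)$, which is impossible. Hence $\xi\ne0$ and
$$
s(f)=(\alpha\xi(f)+\beta f)\xi ,
$$
where $\alpha$ is invertible for some operator $s=s_0$.

Rescale $\xi$ so that $\xi(x)=1$ for some $x\in\m$. Suppose $\xi^3\ne0$. Then $\xi^3\notin O\xi$, and since $[D,\xi^3]\subseteq O\xi$, Lemma \ref{free}(i) gives $\xi^3(0)\ne0$. The Taylor homomorphism $O\to\widehat O$, $f\mapsto\sum(\xi^kf)(0)t^{(k)}$, induces a Lie homomorphism $O\xi\to\widehat Od$, and it takes some $g\in O$ to a series beginning with $t^{(3)}$. The lowest terms of the images of $s_0(x),s_0(x^2),s_0(g)$ span $W_1(1)$, again a contradiction. So $\xi^3=0$ and $O=C[x]/(x^3)$, where $C=Ker\,\xi$ is $D$-invariant and $D$-simple.

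The $C$-span $\mathfrak d$ of $D\cap O\xi$ is a solvable subalgebra and a direct summand of the $C$-module $O\xi\simeq sl(2)\otimes C$. Hence $s_0(x),s_0(x^2)$ form its basis. Their commutator $\partial$ does not vanish at $0$, and $[\mathfrak d,\mathfrak d]=C\partial$. Complete $\partial$ to a basis $\partial,\tilde x\partial$ of $\mathfrak d$ with $[\partial,\tilde x\partial]=\partial$ and $\tilde x\in\m$, and replace $\xi,x$ by $\partial,\tilde x$. Now $\mathfrak d=\partial(O)\partial$. The condition $s(O)\subseteq\mathfrak d$ means $(\beta-\alpha')O\subseteq C+Cx$, that is, $\beta=\alpha'$. In particular $\mathfrak d=s_0(O)\subseteq D$.
\end{proof}

For $H\subseteq gl(V)$, let $H^{[1]}$ be the space of bilinear maps $\Theta:V\times V\to V$ such that $\Theta(u,\cdot)\in H$ and $\Theta(\cdot,u)\in H$ for all $u$. Its symmetric elements form the usual first prolongation. For these, the next result goes back in substance to Kuznetsov \cite{K1,K2}. It will be essential that symmetry is a conclusion here.

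\begin{proposition}\label{prolong}
Let $H\subseteq gl(V)$ be solvable and irreducible. Then all elements of $H^{[1]}$ are symmetric. Let $J$ be a nonzero submodule of $H^{[1]}$, and $I$ the ideal of $H$ spanned by all $\Theta(u,\cdot)$ with $\Theta\in J$. Then, for a suitable identification $V=O$ as in Lemma \ref{polar}(i) and an $H$-invariant subalgebra $C\subseteq O$, one of the following holds, with $\alpha$ and $c$ ranging over $O$:
\begin{itemize}
\item[(Z)] $O=C$, \ $I=C$, \ $J=\{cuv\}$;
\item[(B)] $O=O_1\otimes C$, \ $I=\fo\otimes C$, \ $J=\{\Theta_\alpha\}$;
\item[(F)] $O=O_1\otimes C$, \ $I=\fh\otimes C$, \ $J=\{\Theta_\alpha+cuv\}$.
\end{itemize}
In cases (B) and (F) the centralizer of $C$ in $H$ lies in $\fh\otimes C$. In all cases $\Theta(u,\cdot)=1$ for some $\Theta\in J$ and $u\in V$, and $C=K$ implies $H=I$.
\end{proposition}

\begin{proof}
Let $D$ be the image of $H$ in $Der(O)$. An element $\Theta\in H^{[1]}$ has order $\le1$ in each argument, so Lemma \ref{fields} applies to the vector field parts of $\Theta(u,\cdot)$ and $\Theta(\cdot,u)$. Either both vanish and $\Theta=cuv$, or
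$$
\Theta(u,v)=(\alpha u)'v'+\Theta(u,1)v=(\tilde\alpha v)'u'+\Theta(1,v)u .
$$
Comparing the two expressions gives $\tilde\alpha=\alpha$ and $\Theta=\Theta_\alpha+cuv$. So $\Theta$ is symmetric.

If $J$ consists of maps $cuv$, then $I$ is a nonzero invariant ideal of $O$, so $I=O$. Consequently the coefficients $c$ form such an ideal too, and we have (Z).

Otherwise some $\Theta\in J$ has invertible $\alpha$, by Lemma \ref{free}(i). Changing the generator of $V$, we may assume $\Theta=u'v'+cuv$. The space $I$ is a $C$-module mapping onto $C\partial+Cx\partial$, with kernel $A=I\cap O$. The chain $0\subset C\subset C+Cx\subset O$ is $H$-invariant, its factors have rank one over $C$, and $\partial$ maps each factor onto the preceding one. So $A$ is a member of this chain. The algebra $I$ contains $c$, $\partial+cx$, $2x\partial+cx^2$, and the commutator $2\partial-c'x^2$ of the last two. Hence $A$ contains $c$ and $(cx^2)'$. If $A\subseteq C$, it follows that $c=0$. Then $[I,I]=C\partial$ is a nonzero ideal of $H$ consisting of nilpotent operators, which is impossible.

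If $A=O$, then $I=\fh\otimes C$. If $A=C+Cx$, then $I$ is spanned over $C$ by $A$, $\nabla=\partial+ax^2$ and $x\partial+bx^2$, where $a,b\in C$. The ideal $A+C\nabla$ of $H$ is two-step nilpotent, so $\nabla^3=2a$ commutes with $H$, and $a\in K$. Conjugation by $1+\gamma x$, where $\gamma^3=-a$, and then by a suitable $1+ex^2$, $e\in C$, makes $a=b=0$. Thus $I=\fo\otimes C$.

An element $f\in A$ acts on the coefficients of $\alpha u'v'+\alpha'(uv)'+euv$ by
$$
(\alpha,e)\mapsto(-f\alpha,\,-fe-2f'\alpha').
$$
So all $\alpha\in O$ occur in $J$. If $I=\fo\otimes C$, then $\Theta_\alpha+cuv\in J$ forces $cO\subseteq C+Cx$, so $c=0$, and we have (B). If $I=\fh\otimes C$, then $x\cdot(x\cdot\Theta)+x^2\cdot\Theta=2\alpha uv$, and we have (F).

The remaining assertions follow from Lemma \ref{fields}(i), from \eqref{unit}, and from the fact that $\fo$ is not an ideal of $\fh$.
\end{proof}

\section{Graded Lie algebras with a solvable zero component}

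\begin{theorem}\label{graded}
Let $G=\bigoplus G_i$ be a finite-dimensional $\mathbb Z$-graded Lie algebra. If $G_0$ is solvable and acts faithfully and irreducibly on $V=G_{-1}$, then $[[V,V],G_1]=0$.
\end{theorem}

\begin{proof}
Put $H=G_0$ and let $W$ be the image of $G_1$ in $Hom(V,H)$. We have to show that $W\subseteq H^{[1]}$. Take a counterexample with the least $\dim V+\dim W$. We may replace $H$ by its restricted closure in $gl(V)$, and $G$ by the minimal algebra with the local part $V\oplus H\oplus W$. All $G_i$ are then restricted $H$-modules.

If an element of a nilpotent ideal of $H$ has the eigenvalue $\nu$ on $V$, then its only eigenvalue on $G_i$ is $-i\nu$. Every minimal ideal of $H$ has an element with $\nu\ne0$. Therefore:
\begin{itemize}
\item[$(*)$] if $3\nmid i$, every nonzero subquotient of $G_i$ is a faithful $H$-module; if $3\mid i$, the nilpotent ideals of $H$ annihilate every irreducible subquotient of $G_i$.
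\end{itemize}

\emph{Step 1. The ideal $S=[V,W]+\sum_{i\ne0}G_i$ is simple.}
Any nonzero graded ideal of $G$ contains $V$, hence $[V,W]$, and hence $W$ by $(*)$. Passing to lowest terms, we see that $S$ is a minimal ideal of $G=S+H$. Its centroid $O_m$ is graded and $H$-simple. The elements of nonzero degree generate a nilpotent invariant ideal, so the centroid has degree zero. By Lemma \ref{free}(iii), $H_0$ acts irreducibly on $V/\m V$. Since $[[V,V],W]=V$, the algebra $S/\m S$, together with $H_0$, gives another counterexample. So $m=0$.

The algebra $S$ is generated by $S_{-1}$ and $S_1$. Until Step 4 we reverse the grading if necessary, so that $S=\bigoplus_{i=-q}^rS_i$ and either
\begin{center}
(a) $2\le q\le r$ and $S_{-1}$ is $H$-irreducible,\quad or\quad (b) $q<r$ and $S_1$ is $H$-irreducible.
\end{center}
Put $E=S_{-q}$. A homogeneous $S_0$-submodule commuting with $S_{-1}$ is the lowest component of the ideal it generates. Hence $E$ is the centralizer of $S_{-1}$, it is $S_0$-irreducible, and $S_{1-q}=[E,S_1]$. Moreover, $[E,S_i]\ne0$ for $0\le i\le r$. Indeed, if $[E,S_i]=0$, then $[E,S_{i+1}]$ commutes with $S_{-1}$ and so vanishes. Eventually $[E,S_r]=0$, and $E$ is central, because $S_r$ generates $S$ under the action of $S_{-1}$.

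\emph{Step 2. The action on $E$.}
Let $q\ge2$. For $y\in S_1$ and $g\in S_{q-1}$ put $\Theta(e,e')=[[e,y],[e',g]]$, where $e,e'\in E$. For reasons of degree,
$$
\Theta(e,e')=-[[[e,y],g],e']=[[[e',g],y],e].
$$
Thus Proposition \ref{prolong} applies to the span of these maps and the image of $H$ in $gl(E)$. As $\Theta$ is symmetric, the spaces
$$
I_1=[S_{1-q},S_{q-1}]\qquad\text{and}\qquad I_2=[[E,S_{q-1}],S_1]
$$
have the same image $I$ in $gl(E)$. In case (a), $[E,S_{q-1}]=S_{-1}$, so $I_2=S_0$. In case (b), $[E,S_{q+1}]=S_1$, so
$$
S_0=[S_{-1},[E,S_{q+1}]]\subseteq[E,S_q]=[E,[S_1,S_{q-1}]]\subseteq I_1+I_2 .
$$
In either case $I$ is the image of $S_0$. If $q=1$, we apply Proposition \ref{prolong} instead to the maps $[[e,y],e']$, $y\in S_1$, and again $I$ is the image of $S_0$.

So $I$ is irreducible, whence $C=K$, and both $S_0$ and $H$ act on $E$ as $K$, $\fo$ or $\fh$. If $3\nmid q$, this action is faithful. Since $\dim V>1$, we conclude in that case that
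\begin{equation}\label{small}
H=S_0,\ \text{and $H$ is isomorphic to $\fo$ or $\fh$ as a restricted algebra.}
\end{equation}

\emph{Step 3. \eqref{small} also holds if $3\mid q$.}
Put $Y=S_{1-q}$. Then $[Y,Y]=0$, so $[[y,g],y']$ is symmetric in $y,y'\in Y$. Suppose $Y_0$ is a proper nonzero submodule of $Y$. By this symmetry, $[Y_0,S_{q-1}]$ annihilates $Y/Y_0$, so it is zero by $(*)$. Then $I_1$ annihilates $Y_0$, and $I_1=0$, contrary to Step 2. Hence $Y$ is irreducible, and Proposition \ref{prolong} describes $I_1\subseteq gl(Y)$.

In particular $[I_1,I_1]$ is nilpotent, so by $(*)$ the algebra $I_1$ acts on $E$ through an abelian quotient. Thus $E=Ke$. As $I_1$ acts nontrivially on $E$, it is not nilpotent, and we are in case (B) or (F). It remains to show that $\dim Y=3$.

For $g\in S_{q-2}$ write $[[y,g],y']=b_g(y,y')e$. Suppose all $b_g$ vanish. For $g\in S_{q-1}$ write $[y,[e,g]]=\ell_g(y)e$. Applying $ad\,v$, $v\in S_{-1}$, to both sides, we find
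$$
[y,[y',g]]=\ell_g(y')y+\ell_g(y)y' .
$$
The $\ell_g$ form a nonzero submodule of $Y^*$, so they exhaust $Y^*$. Then the image of $H$ in $gl(Y)$ contains $sl(Y)$, which is absurd. So some $b_g\ne0$.

For $g\in S_{q-2}$ and $g'\in S_1$ the Jacobi identity gives
$$
[[[y,g],g'],y']+[[[y',g'],g],y]=[[[y,g],y'],g']+[[[y',g'],y],g].
$$
The right side equals $b_g(y,y')[e,g']$ if $q>3$, and $2b_g(y,y')[e,g]$ if $q=3$ and $g'=g$. Identify $Y$ with $O_m$ as in Lemma \ref{polar}(i). Since $[e,S_1]=Y$, we can arrange that the right side is $b(y,y')u$, where $b$ is a nonzero bilinear form and $u$ is invertible. On the left, the first term has order $\le1$ in $y'$ and the second has order $\le1$ in $y$. If $m\ge2$, take the double commutator with $x_1$ in the argument $y$, and with $x_2$ in the argument $y'$. The left side vanishes, while on the right the coefficient of $x_1^2x_2^2u$ is $b(y,y')$. So $m=1$.

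\emph{Step 4. The contradiction.}
The subalgebra $H\cap(O_1+Kx\partial)$ has a common eigenvector in $V$. So $V$ is a quotient of a three-dimensional induced module, which is determined by the eigenvalues of $1$ and $x\partial$. Twisting by an automorphism of the form $f\mapsto\pm f$ $(f\in O_1)$, $\partial\mapsto\partial$, $x\partial\mapsto x\partial+j$ $(j\in\mathbb F_3)$, we may assume that $V=O_1$ is the natural module.

On a restricted $\fo$-module on which $1$ acts as $-1$, the operators $x$ and $\partial$ generate a matrix algebra of order $3$. The sum of the element $x\partial$ and the product $x\circ\partial$ is diagonalizable and commutes with this algebra. So such a module is completely reducible, and there are three nonisomorphic irreducible ones, namely $V^*\otimes K_j$, where $x\partial$ acts on $K_j$ by $j\in\mathbb F_3$.

Let $W_0=W\cap Hom(V,[H,H])$. By \eqref{small}, $W/W_0\simeq V^*$, and by minimality $W_0\subseteq H^{[1]}$. Write $W=W_0\oplus W_1$ as an $\fo$-module. The weights of $x\partial$ on $\fh$ are $-1,0,0,1,2$, so $V^*$ occurs twice in $Hom(V,\fh)$. Therefore, after identifying $W_1$ with $V^*$,
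$$
[u,\alpha]=\lambda\Theta_\alpha(u,\cdot)+\kappa(\alpha u)''.
$$
Here $\lambda\ne0$ since $W_1\not\subseteq W_0$, and $\kappa\ne0$ since $W\not\subseteq H^{[1]}$. Rescale so that $\lambda=1$. Then $V\oplus\fo\oplus W_1$ is the local part of the loop algebra $\bigoplus_{i\in\mathbb Z}\R_{i\bmod3}\otimes s^i$ of the $\mathbb Z_3$-graded algebra $\R=\R(1,\kappa)$. Each of $V$ and $V^*$ generates the simple algebra $\R$, so this loop algebra is minimal. It is infinite-dimensional and cannot be a subquotient of $G$.
\end{proof}

\section{Filtered deformations of $Fr(n)$}

Choose a basis $u_\pm$ of $K^2$ with $\langle u_-,u_+\rangle=1$, and put $e_\pm=u_\pm u_\pm$ and $h=u_+u_-$. We omit the sign $\otimes$. Grade $\F=Fr(O_1(\infty),d)$ and its subalgebras $Fr(n)$ by
$$
\deg t^{(k)}=k,\qquad \deg d=\deg u_-=\deg e_-=-1,\qquad \deg u_+=\deg h=0,\qquad \deg e_+=1 .
$$
Identify $V=\F_{-1}$ with $O_1$ by $d=1$, $u_-=-x$, $e_-=x^2$. Then the basis elements $u_+$, $u_-t$, $e_-t$, $h$, $td$ of $\F_0$ act as $\partial$, $x$, $-x^2$, $-x\partial$, $-1-x\partial$. So $\F_0=\fh$. Let $\mathfrak t=\langle td,h\rangle$. The operator $ad\,d$ is surjective on $\F$, with kernel
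$$
\mathfrak s=Kd+K^2+sl(2).
$$
The six basis vectors of $\mathfrak s$ have distinct $\mathfrak t$-weights, and $V$ is its own centralizer in $\F$.

\begin{lemma}\label{frank}\hfill
\begin{enumerate}
\item $\F$ is the full Cartan prolongation of $(V,\fh)$.
\item Let $G$ be a finite-dimensional graded subalgebra of $\F$ with $G_{-1}=V$ and $G_0=[V,G_1]$. If $G_0=\fo$, then $G\simeq\R(0,0)$. If $G_0=\fh$, then $G=Fr(n)$ for some $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\dim\F_k=6$ for $k\ge1$, and $\dim\fh^{(1)}\le6$ by Proposition \ref{prolong}. The kernel of the map $\fh^{(k)}\to\fh^{(k-1)}$ given by the insertion of $1\in V$ is the $k$th prolongation of $\langle\partial,x\partial\rangle$. The first prolongation of this algebra is spanned by $u'v'$, and so the second is zero. Hence $\dim\fh^{(k)}\le6$.

(ii) By Proposition \ref{prolong}, $G_1$ is the whole first prolongation of $G_0$, so $e_+\in G_1$. Let $G_0=\fo$. If $G_2\ne0$, then $\dim G_2\ge3$, as the center of $\fo$ acts nontrivially on it. The injective map $ad\,d:G_2\to G_1$ is then onto, so $e_+t\in G_2$. But $[e_-,[e_-,e_+t]]\notin\fo$. Thus $G=V\oplus\fo\oplus V^*$.

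Let $G_0=\fh$. Since $sl(2)\subset G$, we have $G=A_0d+K^2\otimes A_1+sl(2)\otimes A_2$, where $A_2$ is a graded $d$-invariant subalgebra containing $t$. So $A_2=O_1(n)$. Taking brackets with $K^2$ and with $ht$ gives $A_2\subseteq A_1\subseteq A_0\subseteq A_2$.
\end{proof}

\begin{lemma}\label{h2}
For $G=Fr(n)$, the $\mathfrak t$-invariant part of $H^2(G,\F)$ vanishes in positive degrees.
\end{lemma}

\begin{proof}
Use the Hochschild--Serre spectral sequence of the subalgebra $V$, with
$$
E_1^{ij}=H^j(V,\Lambda^i(G/V)^*\otimes\F).
$$
By Lemma \ref{frank}(i), $H^0(V,\F)$ and $H^1(V,\F)$ vanish in positive degrees. As $\Lambda^i(G/V)^*$ is filtered by trivial modules of degree $\le0$, so do $E_1^{20}$ and $E_1^{11}$. Put $V_1=\langle u_-,e_-\rangle$. Since $ad\,d$ is surjective,
$$
H^2(V,\F)=H^2(V_1,\mathfrak s)=\Lambda^2V_1^*\otimes\mathfrak s/[V_1,\mathfrak s].
$$
This space is spanned by $u_-\wedge e_-\mapsto e_+$, on which $td$ acts as $-1$.
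\end{proof}

Ladilova \cite{L} proved the analogue of the next theorem for another grading of $Fr(n)$, of depth two. The embedding with which we begin follows Guillemin and Sternberg \cite{GS}.

\begin{theorem}\label{rigid}
A filtered Lie algebra $L$ whose associated graded algebra is $G=Fr(n)$, with the above grading, is isomorphic to $Fr(n)$.
\end{theorem}

\begin{proof}
The restricted closure of $ad\,L_{(0)}$ maps onto $\fh$ with nil kernel, so $\mathfrak t$ lifts to a torus of derivations preserving the filtration. An equivariant splitting of the filtration gives a linear map $\phi:L\to G\subset\widehat\F=Fr(\widehat O,d)$. Suppose that $[\phi(a),\phi(b)]-\phi([a,b])$ raises the filtration by $j\ge1$. Its leading term is a $\mathfrak t$-invariant $2$-cocycle of degree $j$. By Lemma \ref{h2} it is the coboundary of an invariant cochain $\psi$. Adding a coboundary to $\psi$, we may assume $\psi(d)=0$, because $ad\,d$ is surjective. Correcting $\phi$ by $\psi$ increases $j$. In the limit, $L$ becomes a $\mathfrak t$-invariant subalgebra of $\widehat\F$ containing $d$.

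We claim that the derivations $\delta$ of $G$ commuting with $ad\,d$ and $\mathfrak t$ are spanned by
\begin{equation}\label{ders}
ad\,h,\qquad (ad\,d)^{3^i}\quad(1\le i<n).
\end{equation}
Indeed, $\delta$ annihilates $d$ and acts diagonally on $\mathfrak s$. After subtracting a multiple of $ad\,h$, it annihilates $u_+$, and then $u_-$ and $sl(2)$. So it acts on $sl(2)\otimes O_1(n)$ through a derivation of $O_1(n)$ commuting with $d$ and $td$. Such a derivation is a linear combination of the $d^{3^i}$, $1\le i<n$. As $\mathfrak s$ and $sl(2)\otimes O_1(n)$ generate $G$, the claim follows.

The operators \eqref{ders} act on $L$ too. By successively subtracting leading terms, we see that the claim holds for $L$. Applied to $(ad\,d)^{3^n}$, it shows that $P(ad\,d)-c\,ad\,h$ annihilates $L$, for some $c\in K$ and some
$$
P(X)=X^{3^n}+\sum_{1\le i<n}c_iX^{3^i}.
$$
Choose $\gamma\in K$ with $P(\gamma)=c$ and put $\varphi=\sum\gamma^kt^{(k)}$. The formulas
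$$
fd\mapsto fd-\gamma hf,\qquad u_\pm f\mapsto u_\pm f\varphi^{\pm1},\qquad e_\pm f\mapsto e_\pm f\varphi^{\pm2},\qquad hf\mapsto hf
$$
define an automorphism of $\widehat\F$ which carries $P(ad\,d)$ to $P(ad\,d)-c\,ad\,h$. Comparing dimensions, we get $L\simeq Ker\,P(ad\,d)=Fr(A,d)$, where $A=Ker\,P(d)$ is a subalgebra of $\widehat O$ with $gr\,A=O_1(n)$.

If $n=1$, we are done. Let $n>1$. By Theorem \ref{known}(iii), $Ad\simeq W_1(n)$, so some $\tilde d=gd$ acts on $Ad$ as a single nilpotent Jordan block. Here $g$ is invertible. Otherwise $g(0)=g'(0)=0$, so $\tilde d$ lies in a nilpotent subalgebra of dimension $>1$, and its centralizer is not one-dimensional. Thus $\tilde d$ acts on $A$ as a single nilpotent block, and the Taylor homomorphism identifies $(A,\tilde d)$ with $(O_1(n),d)$. Finally, $g^3=\mu^2$ for some $\mu\in K$, and the map $uf\mapsto\mu\,ug^{-1}f$, extended by the identity on the other two summands, is an isomorphism $Fr(A,\tilde d)\to Fr(A,d)$.
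\end{proof}

\section{The long filtration case}

In this section $L$ is semisimple, $M$ is a solvable maximal subalgebra, and $\fu\ne0$. Take the filtration defined by an irreducible submodule $V\subseteq L/M$, and let $G=gr\,L$. By Theorem \ref{graded}, $[G_{-2},G_1]=0$. So $G_1$ is a nonzero submodule of $G_0^{[1]}$, and Proposition \ref{prolong} applies to it, with $I=[V,G_1]$.

In particular, there are $e\in L_{(-1)}$ and $f\in\fu$ such that $z=[e,f]$ acts on $V$ as the identity, and hence on $G_i$ as $-i$. The generalized eigenspaces $L^{[i]}$ of $-ad\,z$ form a $\mathbb Z_3$-grading of $L$, with $gr\,L^{[i]}=\bigoplus_{j\equiv i}G_j$.

\begin{lemma}\label{depth}
$L/M=V$.
\end{lemma}

\begin{proof}
Otherwise $X=L_{(-2)}\cap L^{[1]}$ is not contained in $M$. We have $M\cap L^{[1]}\subseteq L_{(1)}$, $M\cap L^{[2]}\subseteq L_{(2)}$ and $[G_{-2},G_1]=0$, so $[M,X]\subseteq X+M$. Thus $L/M$ has an irreducible submodule $V'$ on which $z$ acts as $-1$. The argument above, applied to $V'$, gives a representative $e'$ of an element of $V'$ and an element $f'\in\fu$ with $[e',f']\equiv-z \pmod\fu$. Passing to homogeneous components, we may assume $e,f'\in L^{[-1]}$ and $e',f\in L^{[1]}$.

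Now use the filtration defined by $V+V'$. In its graded algebra, the classes of $e,e'$ have degree $-1$, those of $f,f'$ have degree $1$, and
$$
[e,f]=z,\qquad [e',f']=-z,\qquad [e,f']=[e',f]=0 .
$$
The element $z$ acts as $1$ on $e,f'$ and as $-1$ on $e',f$. This is the local part of $sl(2)\otimes K[s,s^{-1}]$ in its principal grading. That algebra is minimal and infinite-dimensional, a contradiction.
\end{proof}

\begin{proposition}\label{long}\hfill
\begin{enumerate}
\item If $L$ is simple, then either $\dim L/M=1$ and $L\simeq W_1(n)$, or $\dim L/M=3$ and $L$ is isomorphic to $Fr(n)$ or $\R(a,0)$.
\item In general, $L$ has a unique minimal ideal $S\otimes O_m$, and the simple algebra $S$ has a solvable maximal subalgebra.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the ideal $\A=L^{[-1]}+[L^{[-1]},L^{[1]}]+L^{[1]}$. By Lemma \ref{depth}, $L^{[1]}\subseteq L_{(1)}$, and the image of $\A\cap M$ in $G_0$ is $I$.

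(i) Here $\A=L$, so $I=G_0$ is irreducible and $C=K$. In case (Z) apply Theorem \ref{known}(iii). In case (F) apply Lemma \ref{frank} and Theorem \ref{rigid}. In case (B), Lemma \ref{frank} gives $G=V\oplus\fo\oplus V^*$, and the $\mathbb Z_3$-grading splits the filtration. The only bracket of $L$ which can differ from that of $G$ is an $\fo$-equivariant map $\Lambda^2V\to V^*$. By Schur's lemma it equals $a\{u,v\}$, so $L\simeq\R(a,0)$.

(ii) For a nonzero ideal $N$ of $L$ we have $N+M=L$. So $gr\,N$ contains $V$, the class of $z$, and all $G_i$ with $3\nmid i$. Hence $N\supseteq\A$, and $\A\simeq S\otimes O_m$ is the unique minimal ideal.

Let $\m_C$ be the maximal ideal of $C$, and $M'$ the preimage of $\m_CV$ in $\A$. It is a subalgebra, since $I$ commutes with $C$ and $[L^{[-1]},L^{[-1]}]\subseteq M$. It is maximal in $\A$, since $I$ acts irreducibly on $V/\m_CV$. The algebra $gr\,M'$ lies in the Cartan prolongation of $(V,I)$, which is a Lie algebra over $C$. Modulo the nilpotent ideal generated by $\m_C$, it is nonnegatively graded with solvable zero component. So $M'$ is solvable. It therefore contains the nilpotent ideal $S\otimes\m$ of $\A$, and its image in $S$ is a solvable maximal subalgebra.
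\end{proof}

\section{The short filtration case}

Now let $L$ be semisimple, $M$ a solvable maximal subalgebra, and $\fu=0$. The grading in the next lemma is due to Weisfeiler \cite{W}; we include a proof valid for $p=3$.

\begin{lemma}\label{z3}
$L$ has a $\mathbb Z_3$-grading $L=V\oplus M\oplus W$ with zero component $M$, where $V$ and $W$ are irreducible $M$-modules, $[V,V]=W$ and $[W,W]=V$. The unique minimal ideal of $L$ is $\A=V+[V,W]+W$.
\end{lemma}

\begin{proof}
A minimal ideal of $M$ is abelian and does not act nilpotently on $L$, so its zero weight space is $M$. If $V$ and $W$ are its weight spaces for a pair of opposite nonzero weights, not both zero, then $V+M+W$ is a subalgebra, and so equals $L$. It also follows that $[N,X]=X$ for any nonzero ideal $N$ of $M$ and any submodule $X$ of $V$ or $W$.

Let $X$ be such a nonzero submodule, and $X^k$ the span of the products of $k$ of its elements. By maximality $M+\sum X^k=L$, so $\sum X^k=\A$. Every nonzero ideal of $L$ contains some $X$. Hence $\A$ is the unique minimal ideal, and all $X^k$ are nonzero. As $X^3$ is an ideal of $M$, we get $X=[X^3,X]$ and $X^k\subseteq X^{k+3}$. So for large $k$ the space $X^k$ is a whole homogeneous component of $\A$. If $X\subseteq V$, then $[W,X^j]\subseteq X^{j-1}$ for $j\ge2$, and for large $k$ divisible by $3$ we obtain $V=[W^k,X^{k+1}]\subseteq X$. Thus $V$ is irreducible, and likewise $W$.
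\end{proof}

The components of $\A\simeq S\otimes O_m$ are the weight spaces of a minimal ideal of $M$ lying in $[V,W]$, so the centroid preserves them. Reduce modulo its maximal ideal, and apply Lemma \ref{free}(iii) to the restricted closure of $M$. After a change of notation we arrive at the following setting:
\begin{quote}
$S=V\oplus I\oplus W$ is a simple $\mathbb Z_3$-graded algebra with $[V,V]=W$, $[W,W]=V$, $[V,W]=I$, and $H\supseteq I$ is a solvable restricted algebra of derivations of degree zero, acting irreducibly on $V$ and $W$.
\end{quote}
Both actions are faithful, and $\dim V>1$. If $L$ is simple, then $S=L$ and $H$ is the restricted closure of $I=M$.

By Lemma \ref{polar}(ii), $H$ has a maximal abelian ideal $A$ which generates in $End(V)$ an $H$-simple algebra $B\ne K$. The weight of $A$ on $W=[V,V]$ is opposite to that on $V$. Let $a\in A$ act on $W$ by $-ad\,a$. The annihilators of $V$ and $W$ in the symmetric algebra of $A$ are then maximal invariant ideals lying in the same maximal ideal, so they coincide. Thus both $V$ and $W$ are free $B$-modules, and since $-1=2$,
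\begin{equation}\label{leibniz}
[au,v]+[u,av]=2a[u,v]\qquad(a\in A)
\end{equation}
for $u,v\in V$, and also for $u,v\in W$. Let $\sigma:H\to Der(B)$ be the action. From now on $\m$ is the maximal ideal of $B$, and $U=V/\m V$.

We record a consequence of simplicity:
\begin{itemize}
\item[$(**)$] if a proper $\sigma(I)$-invariant ideal $\fa$ of $B$ satisfies $[\fa V,V]\subseteq\fa W$ and $[\fa W,W]\subseteq\fa V$, then $\fa=0$.
\end{itemize}
Indeed, by the Jacobi identity $[\fa V,W]$ maps $V$ into $\fa V$, and hence $W=[V,V]$ into $\fa W$. The same holds for $[V,\fa W]$. So $\fa V+\fa W+[\fa V,W]+[V,\fa W]$ is a proper ideal of $S$.

Choose the variables $x_i$ of $B$ in $A+K$, and choose $B$-bases in $V$ and $W$. Any $K$-bilinear map between these modules can be uniquely written as $\sum c_{\mu\nu}(\partial^\mu u,\partial^\nu v)$, with $B$-bilinear $c_{\mu\nu}$ and exponents $\le2$. Its \emph{symbol} is $\sum c_{\mu\nu}\xi^\mu\eta^\nu$, where $\xi_i^3=\eta_i^3=0$. By \eqref{leibniz}, the symbols of the brackets on $V$ and on $W$ are annihilated by all $\partial/\partial\xi_i+\partial/\partial\eta_i$. So they are polynomials in $\xi-\eta$.

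Let $k$ and $l$ be the degrees of these two polynomials, and $\beta$ and $\gamma$ their leading forms. The coefficients of $\beta$ are symmetric for odd $k$ and skew for even $k$. Their values span a nonzero $H$-submodule of $W$, that is, all of $W$. The same applies to $\gamma$. For $y\in W$ put
\begin{equation}\label{jacobi}
Q_y(u,v)=[[u,v],y]=[[u,y],v]-[[v,y],u].
\end{equation}
The symbol of $Q_y$ has degree $\le k+l$, and its part of degree $k+l$ is
$$
P_y=\gamma(\xi+\eta)\big(\beta(\xi-\eta)(u,v),\,y\big).
$$
For some $y$ it does not vanish at $0$. We call a term \emph{mixed} if it involves both $\xi$ and $\eta$.

\begin{lemma}\label{order}\hfill
\begin{enumerate}
\item If the $P_y$ have no mixed terms, then $k,l\le1$.
\item In any case $k+l\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) $P_y$ is bihomogeneous in $s=\xi-\eta$ and $t=\xi+\eta$. Separating the bihomogeneous components in $\partial_{\xi_i}\partial_{\eta_j}P_y=0$ gives $\partial_{s_i}\partial_{s_j}P_y=\partial_{t_i}\partial_{t_j}P_y=0$.

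(ii) The element $[u,y]$ acts on $V$ as the derivation $\sigma[u,y]$ plus a matrix. So by \eqref{jacobi} the symbol of $Q_y$ has no terms of degree $\ge2$ in both $\xi$ and $\eta$, and the terms of degree $\ge2$ in $\xi$ and $1$ in $\eta$ have coefficients of the form $\tau(u)v$, with $\tau\in Hom_B(V,B)$. If $V$ has rank $>1$, a nonzero coefficient of this form is neither symmetric nor skew, so it cannot occur in $P_y$. For $k+l\ge3$ this leaves no mixed terms, contrary to (i). The same argument works if $W$ has rank $>1$.

If both ranks are $1$, then $k$ and $l$ are odd. Suppose, say, $k\ge3$. Evaluating at $0$ and differentiating, we obtain a nonzero cubic form $\beta$ and a nonzero linear form $\gamma$ over $K$ such that $\beta(\xi-\eta)\gamma(\xi+\eta)$ has no terms of bidegree $(2,2)$. With subscripts denoting partial derivatives, this says
$$
\gamma_a\beta_{bcd}+\gamma_b\beta_{acd}=\gamma_c\beta_{abd}+\gamma_d\beta_{abc}.
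$$
Interchanging $b$ and $c$ and subtracting, we get $\gamma_b\beta_{acd}=\gamma_c\beta_{abd}$. Hence $\gamma_b^3\beta_{acd}=\gamma_a\gamma_c\gamma_d\beta_{bbb}=0$ for all indices, a contradiction.
\end{proof}

If $V$ and $W$ both have rank one, it follows that $k=l=1$. Identifying both with $B$, we may then write
\begin{equation}\label{wronski}
[u,v]=u\beta(v)-\beta(u)v,\qquad [y,z]=y\gamma(z)-\gamma(y)z,
\end{equation}
where now $\beta,\gamma\in Der(B)$. The submodules $B\beta$ and $B\gamma$ are $H$-invariant, so $\beta$ and $\gamma$ do not vanish at $0$.

\begin{proposition}\label{ten}
If $\sigma(I)\ne0$, then $S\simeq\R(a,b)$ with $ab\ne0$, and $I=\fo$.
\end{proposition}

\begin{proof}
By Lemma \ref{order}(ii) and \eqref{jacobi}, the operators $u\mapsto\sigma[u,y]$ have order $\le1$. Lemma \ref{fields} gives $B=C[x]/(x^3)$ and
$$
\sigma[u,y]=\ell_y(u)'\partial,\qquad \ell_y\in Hom_B(V,B).
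$$
If $\xi_\partial$ and $\eta_\partial$ denote the symbols of $\partial$, the mixed part of the symbol of $Q_y$ is
$$
\xi_\partial\eta_\partial\,(\ell_y(u)v-\ell_y(v)u).
$$

Suppose $\dim U>1$. Then this part is nonzero for some $y$ and has skew coefficients, so $(k,l)=(2,0)$ or $(0,2)$. Thus $P_y$ is a quadratic form in $\xi-\eta$ or in $\xi+\eta$, and is determined by its mixed part. It follows from \eqref{jacobi} that the element $[x^2u,y]\in H_0$ acts on $U$ by
$$
v\mapsto\pm(\ell_y(u)v-\ell_y(v)u).
$$
The values of the $\ell_y$ at $0$ form a nonzero $H_0$-submodule of $U^*$, so they exhaust $U^*$ by Lemma \ref{free}(iii). Hence the image of $H_0$ contains $sl(U)$, which is absurd. So $V$, and likewise $W$, has rank one, and \eqref{wronski} holds.

For $c\in C$ we have $c\partial\in\sigma(H)$, so $\beta(c)\partial=c[\partial,\beta]-[c\partial,\beta]\in B\beta$. The invariant submodules $B\beta$ and $B\partial$ either coincide or have zero intersection. The latter would give $\beta(C)=0$ and again $\beta\in B\partial$. Thus $\beta,\gamma\in B\partial$, and $(**)$, applied to the ideal generated by $C\cap\m$, yields $C=K$.

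Now $V=O_1$ and $H\subseteq\fh$. The algebra $H$ contains the identity of $V$, as the semisimple part of an element of $A$. Since $H$ is traceless, the bracket identifies $W$ with $\Lambda^2V\simeq V^*$. By Schur's lemma both brackets \eqref{wronski} are multiples of the vector product. So $[[u,v],y]=\kappa(y(u)v-y(v)u)$ for some $\kappa\in K$. By \eqref{jacobi}, the maps $[[u,y],v]-\kappa y(u)v$ are symmetric. They form a three-dimensional submodule of $H^{[1]}$ whose operators span a nonabelian algebra. So we are in case (B) of Proposition \ref{prolong}: $H=\fo$, and $W$ can be identified with $V^*$ so that
$$
[u,\alpha]=\Theta_\alpha(u,\cdot)+\kappa'(\alpha u)''.
$$
The other two brackets are $a\{u,v\}$ and $b\{\alpha,\beta\}$ with $ab\ne0$, and \eqref{jacobi} gives $\kappa'=ab$.
\end{proof}

\begin{proposition}\label{ham}
If $\sigma(I)=0$, then $S\simeq Ham(B,\partial,c)$ for some $\partial$ and $c$.
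\end{proposition}

\begin{proof}
By \eqref{jacobi} the $P_y$ have no mixed terms, so $k,l\le1$. By $(**)$, $k+l>0$. Let a bar denote the image in $gl(U)$. For $f\in\m^{k+l}$, the value at $0$ of $[[fu,y],v]$ equals that of $Q_y(fu,v)$. It is a symmetric or skew bilinear map on $U$, nonzero for suitable $f$ and $y$. So Proposition \ref{prolong} applies to $\bar H_0$ and the span of these maps. It gives $U=O\supseteq C$ and an ideal $I'\subseteq\bar I$ of the form $C$, $\fo\otimes C$ or $\fh\otimes C$.

\emph{Step 1. $I\subseteq A$.}
Otherwise let $N\subseteq I$ be minimal among the ideals of $H$ not contained in $A$. Then $N/(N\cap A)$ is irreducible and $[N,N]\subseteq A$. Since $[N,A]=0$ and $A$ is maximal abelian, $[N,N]\ne0$. Hence $[\bar N,\bar N]=K$.

We show that $\dim U=3$. Suppose first that $[\bar N,C]\ne0$. Then some element of $\bar N$ induces a derivation $\theta$ of $O$ with $\theta(f)(0)=1$, for some $f$ in the maximal ideal of $C$. We have $\theta^2(I'\cap O)\subseteq[\bar N,\bar N]=K$. If $\dim U>3$, there is another variable $g$ of $O$ with $f^2g\in I'$: any variable in case (Z), and $g=x$ in the other cases. But $\theta^2(f^2g)$ equals $2g$ modulo $f$ and terms of degree $\ge2$, so it is not a scalar.

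Suppose now that $[\bar N,C]=0$. Then case (Z) is excluded and $\bar N\subseteq\fh\otimes C$. Being stable under $Cx\partial$, the algebra $\bar N$ is a sum of eigenspaces of $ad(x\partial)$. Those with nonzero eigenvalues are $C$-modules, and the remaining one is abelian. So $[\bar N,\bar N]=K$ is a $C$-module, and again $\dim U=3$.

A three-dimensional Heisenberg subalgebra of $\bar N$ acts irreducibly on $U$, and therefore contains every operator $b$ with $[b,\bar N]\subseteq K$. In particular it equals $\bar N$. The algebra $I$ acts on the symplectic plane $\bar N/K$ triangularly, with two opposite characters. These coincide, because $\bar N/K$ is a quotient of the irreducible $H$-module $N/(N\cap A)$. So they vanish, and $I$ acts on $N/(N\cap A)$ nilpotently, hence trivially. Thus $[\bar I,\bar N]\subseteq K$ and $\bar I=\bar N$. But $I'$ is either abelian of dimension $3$ or has dimension $\ge4$, and does not fit into $\bar N$.

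\emph{Step 2. The brackets.}
Now $\bar I=K$, so $\dim U=1$. Likewise $W$ has rank one, and \eqref{wronski} holds. The absence of mixed terms means that $\gamma=g\beta$ with $g$ invertible. Put $\partial=\beta$. By $(**)$, $B$ is $\partial$-simple. Since $[A,I]=0$, we have $[au,y]=[u,ay]$ for $a\in A$. So $[u,y]=T(uy)$ for a linear map $T:B\to B$.

Setting $v=y=1$ in \eqref{jacobi} gives $T(u)-T(1)u=gu''$. The same identity with $V$ and $W$ interchanged gives $T(u)-T(1)u=(gu')'$. Hence $g\in K$. Multiplying the generators of $V$ and $W$ by invertible elements $g_1$ and $g_2$ replaces $\beta$ and $\gamma$ by $g_1^2g_2^{-1}\beta$ and $g_2^2g_1^{-1}\gamma$. So we may assume $g=1$, and we remain free to multiply $\partial$ by any invertible element.

By Lemma \ref{free}(iii), some $\delta\in\sigma(H)$ has $\delta(0)=\partial(0)$. Its class in $Der(B)/B\partial$ is annihilated by $\partial$ and vanishes at $0$, so it is zero by Lemma \ref{free}(i). We may thus assume $\partial=\delta$. The corresponding element of $H$ acts on $V$ as $\partial+f$, for some $f\in B$, hence on $W$ as $\partial-f$, and on $I$ as $\partial$. Therefore $T$ commutes with $\partial$, and $c=T(1)\in K$.
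\end{proof}

\section{Classification of simple and semisimple algebras}

\begin{theorem}\label{main}
(The ground field is algebraically closed of characteristic $3$.)

A finite-dimensional simple Lie algebra $L$ has a solvable maximal subalgebra $M$ if and only if it is isomorphic to one of the algebras
$$
W_1(n)\quad(n\ge1),\qquad Fr(n)\quad(n\ge1),\qquad \R(a,b)\quad(a,b\in K).
$$
If the filtration defined by $M$ is long, then $M$ has codimension $1$ or $3$. If it is short, then $(L,M)\simeq(\R(a,b),\fo)$ with $ab\ne0$.
\end{theorem}

\begin{proof}
\emph{``Only if'' part.} The long case is Proposition \ref{long}(i). In the short case $I=M$ acts irreducibly on $V$, so it does not commute with $B\ne K$, and Proposition \ref{ten} applies.

\emph{``If'' part.} In $W_1(n)$, and in $Fr(n)$ graded as in \S 4, the nonnegative part is a solvable subalgebra with irreducible quotient module. For $\R(a,b)$ see Proposition \ref{examples}.
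\end{proof}

\begin{theorem}\label{semi}
(The ground field is algebraically closed of characteristic $3$.)

A finite-dimensional semisimple Lie algebra with a solvable maximal subalgebra has a unique minimal ideal $S\otimes O_m$, and the quotient by this ideal is solvable. If the filtration is long, $S$ is one of the algebras of Theorem \ref{main}. If it is short, $S$ is $\R(a,b)$ with $ab\ne0$, or $Ham(A,\partial,c)$. Conversely, each of these simple algebras is the socle of a semisimple algebra with a solvable maximal subalgebra.
\end{theorem}

\begin{proof}
The quotient is a homomorphic image of the maximal subalgebra. The long case follows from Proposition \ref{long}(ii) and Theorem \ref{main}. The short case follows from Lemma \ref{z3} and Propositions \ref{ten} and \ref{ham}. The converse is contained in Theorem \ref{main} and Proposition \ref{examples}.
\end{proof}

We end with an analogue of Thompson's solvability criterion for finite groups. For $p>3$ the two-generator criterion is proved in \cite{BTV}.

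\begin{corollary}
Over an algebraically closed field of characteristic $3$, every finite-dimensional nonsolvable Lie algebra has a subalgebra with quotient $sl(2)$. In particular, a finite-dimensional Lie algebra is solvable if all its two-generated subalgebras are solvable.
\end{corollary}

\begin{proof}
The quotient of a minimal nonsolvable subalgebra by its radical is simple, and all its proper subalgebras are solvable. So it is one of the algebras of Theorem \ref{main}. Each of these contains $sl(2)$; for $\R(a,b)$ this follows from \eqref{unit}. Hence the quotient is $sl(2)$, which is generated by two elements.
\end{proof}

\end{document}
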